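\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage[noend,ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\heps}{\widehat{\varepsilon}}
\newcommand{\OPT}{\mathrm{OPT}}
\DeclareMathOperator{\col}{col}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
\DeclarePairedDelimiter{\inner}{\langle}{\rangle}

\title{Lifted Tensor Completion via Approximate Alternating Projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the convergence of approximate-mini-ALS, a method of Ghadiri, Fahrbach, Kook, and Jadbabaie that solves the masked regression problems of tensor completion with approximate solvers for structured regression.
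Its existing analysis passes through preconditioned Richardson iteration.
This note gives a shorter, self-contained proof of the same theorem, with the same constants and iteration count.
The proof bounds one angle in one line and then evaluates one inner product in two ways.
It uses no matrix inverse, eigenvalue, or change of norm.
The same inner product also shows that the solver may be less accurate by a factor of the spectral approximation parameter $\beta$, which is optimal up to a constant.
\end{abstract}

\section{Introduction}

\emph{Tensor completion} (TC) fits a low-rank model to the observed entries of a tensor.
A standard method is \emph{alternating least squares} (ALS), in which every update has the form
\[
  \min_{\mat x\in\R^R}\,\norm{\mat A_\Omega\mat x-\mat b_\Omega}\,.
\]
Here $\Omega$ indexes the observations, and $\mat A\in\R^{I\times R}$ is a structured matrix such as a Kronecker or Khatri--Rao product.
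Fast sampling algorithms are available for regression with $\mat A$, but they rely on structure that the submatrix $\mat A_\Omega$ lacks.

\citet{ghadiri2025} get around this with \emph{approximate-mini-ALS}, which alternates between two steps:
\begin{enumerate}
  \item Fill the unobserved entries of $\mat b$ with the predictions of the current iterate.
  \item Regress the filled vector on all of $\mat A$, to within a factor $1+\heps$ of the optimal squared error.
\end{enumerate}
Their main theorem says that the errors made in the second step do not destroy linear convergence.
To prove it, they identify the exact method with a preconditioned Richardson iteration, import a convergence bound for that iteration, and perturb the bound.

We work directly with residuals.
The first step projects onto the affine space of completions of the data, and the second step approximately projects onto the column space of $\mat A$.
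Convergence is therefore a matter of one angle, and the hypotheses of the theorem bound this angle immediately.

\subsection{Our Contributions}

\begin{itemize}
  \item In Section~\ref{sec:main}, we reprove the main theorem of \citet[Theorem~3.7]{ghadiri2025} for their algorithm as stated (Theorem~\ref{thm:main}).
  The only tools are the Pythagorean theorem and the Cauchy--Schwarz and triangle inequalities.
  The whole argument is in Appendix~\ref{app:main} and relies on no cited result.

  \item In Section~\ref{sec:accuracy}, we show as a by-product that $\heps$ can be replaced by $\heps/\beta$ in the conclusion (Theorem~\ref{thm:sharp}).
  To reach relative error $\eps_1$, solver accuracy $\Theta(\eps_1/\beta)$ is then enough, in place of $\Theta(\eps_1/\beta^2)$.
  This section is not needed for Theorem~\ref{thm:main}.
\end{itemize}

\subsection{Related Work}

\paragraph{Iterative imputation.}
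Refitting a linear model to its own imputed values goes back to \citet{healy1956}.
The version with approximate solves, and the theorem studied here, are due to \citet{ghadiri2025}.
Theirs is the only earlier proof of this theorem that we know of, and we compare the two proofs at the end of Section~\ref{sec:main}.

\paragraph{Alternating projections.}
The rate of von Neumann's alternating projections between two subspaces is classically expressed through the angle between them \citep{aronszajn1950,kayalar1988}.
\citet{thao2025} treats affine subspaces that may be disjoint, and \citet{lai2017} study the method for matrix completion.
Our proof applies this classical viewpoint to approximate-mini-ALS.

Inexact projections are analyzed by \citet{lewis2007}, \citet{luke2011}, \citet{kruger2015}, and \citet{drusvyatskiy2018}.
The last of these allows a projection error proportional to the distance from the set, which is the error model that arises here.
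Estimating a squared norm by inner products and cancelling one factor is a standard device in this literature.
The angle computation in Theorem~\ref{thm:sharp} is also akin to that of \citet[Theorem~6.1]{lewis2007}.
These results concern convergence to a common point of two sets.
Our two sets are disjoint unless the data can be fit exactly, and the gap between them creates an error floor.

\section{Preliminaries}

\paragraph{Notation.}
Norms are Euclidean and logarithms are natural.
A logarithmic factor inside $O(\cdot)$ is read as at least $1$.
We write $\col(\mat M)$ for the column space of $\mat M$ and $\pi_{\mat M}$ for the orthogonal projection onto it.
The projection onto $\col(\mat A)^\perp$ is $\mat Q=\mat I-\pi_{\mat A}$, so $\norm{\mat Q\mat v}=\min_{\mat x}\norm{\mat A\mat x-\mat v}$.

\paragraph{The lifted problem.}
Throughout, $\mat A,\mat P\in\R^{I\times R}$, $\mat q\in\R^I$, and $\beta\ge1$ satisfy
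\begin{gather}
  (\mat A-\mat P)^\top\begin{bmatrix}\mat P&\mat q\end{bmatrix}=\mat 0\,,\label{eq:orth}\\
  \mat P^\top\mat P\preceq\mat A^\top\mat A\preceq\beta\,\mat P^\top\mat P\,.\label{eq:spec}
\end{gather}
These are the hypotheses of \citet{ghadiri2025}, who write $\widetilde{\mat P},\widetilde{\mat q}$ for our $\mat P,\mat q$.
In TC, one obtains $\mat P$ and $\mat q$ from $\mat A$ and $\mat b$ by zeroing the rows outside $\Omega$, but we use only \eqref{eq:orth} and \eqref{eq:spec}.
The goal is to approach
\[
  \OPT=\min_{\mat x}\,\norm{\mat P\mat x-\mat q}^2\,.
\]
We make no assumption on rank.
If $\mat P$ has full column rank, then $\pi_{\mat P}\mat q=\mat P(\mat P^\top\mat P)^{-1}\mat P^\top\mat q$, which is how this vector appears in the original statement.

\section{Approximate Alternating Projections}
\label{sec:main}

In Section~\ref{sec:angle}, we bound the angle between $\col(\mat P)$ and $\col(\mat A)$.
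In Section~\ref{sec:solve}, we state the convergence theorem and explain how the angle enters.
Both proofs are given in full in Appendix~\ref{app:main}.

\subsection{The Angle Created by Lifting}
\label{sec:angle}

By \eqref{eq:orth}, the vectors $\mat P\mat u$ and $\mat A\mat u$ are a leg and the hypotenuse of a right triangle.
By \eqref{eq:spec}, the hypotenuse is at most $\sqrt\beta$ times as long as the leg.
This is the content of our only lemma.

\begin{lemma}
\label{lem:angle}
Every $\mat e\in\col(\mat P)$ satisfies $\norm{\mat Q\mat e}^2\le(1-1/\beta)\,\norm{\mat e}^2$.
\end{lemma}

\subsection{Convergence with Approximate Solves}
\label{sec:solve}

\begin{algorithm}[t]
\caption{\texttt{approx-mini-als} \citep{ghadiri2025}}
\label{alg:main}
$\mat x_0\gets\mat 0$ and $K\gets\Bigl\lceil\frac{\log(2\beta/\eps)}{2(1/\beta-\sqrt{\heps})}\Bigr\rceil$\;
\For{$k=0,1,\dots,K$}{
  $\mat q_k\gets\mat q+(\mat A-\mat P)\,\mat x_k$ \tcp*{never formed explicitly}
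  Obtain $\mat x_{k+1}$ with $\norm{\mat A\mat x_{k+1}-\mat q_k}^2\le(1+\heps)\min_{\mat x}\norm{\mat A\mat x-\mat q_k}^2$\;
}
\Return $\mat x_K$\;
\end{algorithm}

\begin{theorem}[{\citealp[Theorem~3.7]{ghadiri2025}}]
\label{thm:main}
Assume \eqref{eq:orth} and \eqref{eq:spec}, and fix $\eps\in(0,1)$ and $\heps\in[0,1/\beta^2)$.
Suppose a solver produces $\mat x_{k+1}$ from $\mat x_k$ in time $O(T)$, with the accuracy required in Algorithm~\ref{alg:main}.
Then the algorithm takes time $O\bigl(\frac{\beta}{1-\sqrt{\heps}\beta}\,T\log\frac{\beta}{\eps}\bigr)$, and its output $\widetilde{\mat x}$ satisfies
\begin{equation}
\label{eq:main}
  \norm{\mat P\widetilde{\mat x}-\mat q}^2
  \le\left(1+\frac{2\heps}{(1/\beta-\sqrt{\heps})^2}\right)\OPT+\eps\,\norm{\pi_{\mat P}\mat q}^2\,.
\end{equation}
\end{theorem}

\begin{remark}
The proof pairs the new error $\mat e_{k+1}=\mat P\mat x_{k+1}-\pi_{\mat P}\mat q$ with the residual left by the solver.
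The result is the identity
\[
  \norm{\mat e_{k+1}}^2=\inner{\mat Q\mat e_{k+1},\mat Q\mat e_k}+\inner{\mat e_{k+1},\mat w}\,,
\]
where $\mat w$ is the solver's error.
Lemma~\ref{lem:angle} applies to \emph{both} vectors in the first inner product.
This gives the full contraction factor $1-1/\beta$, and hence the original iteration count.
\end{remark}

\paragraph{Comparison with the original proof.}
Three components of the argument of \citet{ghadiri2025} are no longer needed.
\begin{enumerate}
  \item The convergence theorem for preconditioned Richardson iteration, which they quote without proof (their Lemma~3.4).
  \item The reduction of mini-ALS to that iteration, which inverts $\mat A^\top\mat A$ (their Lemma~3.5).
  \item The conversions between the norms $\norm{\mat A\,\cdot}$ and $\norm{\mat P\,\cdot}$. We measure error only in the norm of the objective, which also makes the $\beta$ inside the logarithm unnecessary.
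\end{enumerate}
Lemma~\ref{lem:angle} and the identity above replace all three.
We retain two elementary steps from their proof: the Pythagorean reading of the solver's guarantee, and the solution of a scalar recurrence at the end.

\section{Solver Accuracy for Tensor Completion}
\label{sec:accuracy}

The solver's error $\mat w$ lies in $\col(\mat A)$, while $\mat Q\mat e_k$ is orthogonal to $\col(\mat A)$.
The two terms in the identity therefore cannot both be as large as their separate bounds allow.
Using this gains a factor of $\beta$.
The proofs for this section are in Appendix~\ref{app:accuracy}.

\begin{theorem}
\label{thm:sharp}
Assume \eqref{eq:orth} and \eqref{eq:spec}, fix $\eps\in(0,1)$ and $\heps\in[0,1/\beta)$, and put $\eta=\sqrt{\heps/\beta}$.
Run the loop of Algorithm~\ref{alg:main} from $\mat x_0=\mat 0$ for any $k\ge\frac{\log(2/\eps)}{2(1/\beta-\eta)}$ iterations. Then
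\[
  \norm{\mat P\mat x_k-\mat q}^2
  \le\left(1+\frac{2\eta^2}{(1/\beta-\eta)^2}\right)\OPT+\eps\,\norm{\pi_{\mat P}\mat q}^2\,.
\]
\end{theorem}

\begin{corollary}
\label{cor:accuracy}
For $\eps_1,\eps_2\in(0,1)$, a total of $\lceil\beta\log(2/\eps_2)\rceil$ solver calls with $\heps=\eps_1/(8\beta)$ yield $\widetilde{\mat x}$ with
\begin{equation}
\label{eq:target}
  \norm{\mat P\widetilde{\mat x}-\mat q}^2\le(1+\eps_1)\,\OPT+\eps_2\,\norm{\pi_{\mat P}\mat q}^2\,.
\end{equation}
Conversely, if $\eps_2\le1/2$ and $\heps>2\eps_1/\beta$, then no number of iterations guarantees \eqref{eq:target} for all instances and all solvers of accuracy $\heps$.
\end{corollary}

\citet[Section~4]{ghadiri2025} obtain \eqref{eq:target} with $\heps=\Theta(\eps_1/\beta^2)$.
A leverage score solver that draws $\widetilde O(R/\heps)$ rows can thus draw fewer rows per call, by a factor of order $\beta$.

\section{Conclusion}

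The convergence of approximate-mini-ALS follows from one angle bound and one inner product.
The same argument determines, up to a constant, how accurate a worst-case solver must be.
A natural next question is whether the extrapolated variant proposed by \citet{ghadiri2025} has an equally short analysis.

\appendix

\section{Missing Analysis for Section~\ref{sec:main}}
\label{app:main}

\subsection{Proof of Lemma~\ref{lem:angle}}

\begin{proof}
Write $\mat e=\mat P\mat u$.
Then $\inner{\mat e,\mat A\mat u}=\norm{\mat e}^2$ by \eqref{eq:orth}, and $\norm{\mat A\mat u}^2\le\beta\norm{\mat e}^2$ by \eqref{eq:spec}. Hence
\[
  \norm{\mat Q\mat e}^2
  \le\norm{\mat e-\mat A\mat u/\beta}^2
  \le\Bigl(1-\frac2\beta+\frac1\beta\Bigr)\norm{\mat e}^2\,.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\mat r=\pi_{\mat P}\mat q-\mat q$ and $\mat e_k=\mat P\mat x_k-\pi_{\mat P}\mat q\in\col(\mat P)$, so that $\mat P\mat x_k-\mat q=\mat e_k+\mat r$ and $\norm{\mat r}^2=\OPT$.
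The vector $\mat r$ is orthogonal to $\col(\mat P)$, and by \eqref{eq:orth} also to $\col(\mat A-\mat P)$.
Thus $\mat Q\mat r=\mat r$.

Fix $k$ and let $\mat d=\mat x_{k+1}-\mat x_k$.
The solver's residual $\mat s=\mat A\mat x_{k+1}-\mat q_k$ can be written in two ways:
\[
  \mat s\;=\;\mat A\mat d+\mat e_k+\mat r\;=\;(\mat A-\mat P)\,\mat d+\mat e_{k+1}+\mat r\,.
\]
The first form gives $\mat s=\mat Q\mat e_k+\mat r+\mat w$, where $\mat w=\pi_{\mat A}\mat s$.
Since $\mat Q\mat s=-\mat Q\mat q_k$, the solver guarantees $\norm{\mat s}^2\le(1+\heps)\norm{\mat Q\mat s}^2$, and so by Pythagoras
\begin{equation}
\label{eq:w}
  \norm{\mat w}\le\sqrt{\heps}\,\norm{\mat Q\mat s}\le\sqrt{\heps}\,\bigl(\norm{\mat e_k}+\norm{\mat r}\bigr)\,.
\end{equation}
The second form and \eqref{eq:orth} give $\inner{\mat e_{k+1},\mat s}=\norm{\mat e_{k+1}}^2$.
Substituting $\mat s=\mat Q\mat e_k+\mat r+\mat w$ yields
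\begin{equation}
\label{eq:identity}
  \norm{\mat e_{k+1}}^2=\inner{\mat Q\mat e_{k+1},\mat Q\mat e_k}+\inner{\mat e_{k+1},\mat w}\,.
\end{equation}
By Cauchy--Schwarz and Lemma~\ref{lem:angle}, the right side is at most $\norm{\mat e_{k+1}}\bigl((1-1/\beta)\norm{\mat e_k}+\norm{\mat w}\bigr)$.
With $\delta=1/\beta-\sqrt{\heps}\in(0,1]$, inequality \eqref{eq:w} then gives
\[
  \norm{\mat e_{k+1}}\le(1-\delta)\,\norm{\mat e_k}+\sqrt{\heps}\,\norm{\mat r}\,.
\]

By induction, $\norm{\mat e_k}\le(1-\delta)^k\norm{\pi_{\mat P}\mat q}+\sqrt{\heps}\,\norm{\mat r}/\delta$.
Using $(a+b)^2\le2a^2+2b^2$, we conclude that
\begin{equation}
\label{eq:final}
  \norm{\mat P\mat x_k-\mat q}^2=\norm{\mat r}^2+\norm{\mat e_k}^2
  \le\Bigl(1+\frac{2\heps}{\delta^2}\Bigr)\OPT+2\exp(-2\delta k)\,\norm{\pi_{\mat P}\mat q}^2\,.
\end{equation}
This implies \eqref{eq:main} for every $k\ge\log(2/\eps)/(2\delta)$, in particular for $k=K$ and $k=K+1$.
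The running time is that of $K+1$ solver calls, and $1/\delta=\beta/(1-\sqrt{\heps}\beta)$.
\end{proof}

\section{Missing Analysis for Section~\ref{sec:accuracy}}
\label{app:accuracy}

\subsection{Proof of Theorem~\ref{thm:sharp}}

\begin{proof}
We keep the notation above, and note that \eqref{eq:w} and \eqref{eq:identity} hold for every $\heps\ge0$.
Put $\theta=1-1/\beta$ and $\delta'=1/\beta-\eta\in(0,1]$, and define
\[
  M_k=(1-\delta')^k\norm{\pi_{\mat P}\mat q}+\eta\norm{\mat r}/\delta'\,,
  \qquad
  t_k=\beta\eta\,\bigl(M_k+\norm{\mat r}\bigr)\,.
\]
Then $M_{k+1}=\theta M_k+t_k/\beta$.
Also $t_k\le M_k$, because $\delta'M_k\ge\eta\norm{\mat r}$.

We prove $\norm{\mat e_k}\le M_k$ by induction, the case $k=0$ being clear.
Suppose it holds for $k$, and assume $\mat e_{k+1}\ne\mat 0$, since otherwise there is nothing to prove.
Let
\[
  a=\frac{\norm{\mat Q\mat e_{k+1}}}{\norm{\mat e_{k+1}}}\,,
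  \qquad
  b=\frac{\norm{\pi_{\mat A}\mat e_{k+1}}}{\norm{\mat e_{k+1}}}\,.
\]
Lemma~\ref{lem:angle} gives $a\le\sqrt\theta$.
Since $a^2+b^2=1=\theta+1/\beta$, Cauchy--Schwarz gives $a\sqrt\theta+b/\sqrt\beta\le1$.
Moreover, $\mat w\in\col(\mat A)$, and $\norm{\mat w}\le t_k/\sqrt\beta$ by \eqref{eq:w}.
Therefore \eqref{eq:identity} implies
\begin{align*}
  \norm{\mat e_{k+1}}
  \le a\norm{\mat Q\mat e_k}+b\norm{\mat w}
  &\le a\sqrt\theta\,(M_k-t_k)+\bigl(a\sqrt\theta+b/\sqrt\beta\bigr)\,t_k\\
  &\le\theta\,(M_k-t_k)+t_k=M_{k+1}\,.
\end{align*}
Squaring as in \eqref{eq:final}, with $\eta$ and $\delta'$ in place of $\sqrt{\heps}$ and $\delta$, proves the theorem.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:accuracy}}

\begin{proof}
If $\heps=\eps_1/(8\beta)$, then $\eta\le1/(2\beta)$.
Hence $1/\beta-\eta\ge1/(2\beta)$ and $2\eta^2/(1/\beta-\eta)^2\le8\beta\heps=\eps_1$.
The first claim now follows from Theorem~\ref{thm:sharp}.

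For the converse, take
\[
  \mat A=\bigl(1,\sqrt{\beta-1},0\bigr)^\top,\qquad
  \mat P=(1,0,0)^\top,\qquad
  \mat q=\bigl(\sqrt{\beta\heps},0,1\bigr)^\top.
\]
These satisfy \eqref{eq:orth} and \eqref{eq:spec}, with $\OPT=1$ and $\norm{\pi_{\mat P}\mat q}^2=\beta\heps$.
We have $\norm{\pi_{\mat A}\mat q}^2=\heps$ and $\norm{\mat Q\mat q}^2\ge1$, so $\norm{\mat q}^2\le(1+\heps)\norm{\mat Q\mat q}^2$.
A solver started at $0$ may therefore return $0$ in every iteration.
In that case, \eqref{eq:target} reads $1+\beta\heps\le1+\eps_1+\eps_2\beta\heps$, which for $\eps_2\le1/2$ forces $\heps\le2\eps_1/\beta$.
\end{proof}

\end{document}
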